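# Straight Poisson tracks from a spherical wave: the Recchia–Teta cloud chamber beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recchia and Teta computed the first-order correction to a spherical wave weakly coupled to finitely many non-aligned oscillators. We extend their theorem to arbitrary positions, to all later times, and to couplings at which a single collision is non-perturbative. We then treat a random gas with a diverging number of oscillators. Starting from the full Schrödinger equation, we prove that the excited oscillators asymptotically form a Poisson process on one straight ray of uniformly distributed direction. The result has an explicit rate and holds for typical fixed configurations of the gas.

## 1. Introduction and results

### 1.1 The model

A particle at $R\in\mathbb R^3$ interacts with oscillators ("atoms") centred at points $a_j$. As in [RT], $\hbar=\varepsilon^2$ and the Hamiltonian is

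$$-\frac{\varepsilon^4}{2}\Delta_R+\sum_j\frac1{2\varepsilon}\left(-\varepsilon^4\Delta_{r_j}+|r_j-a_j|^2\right)+\lambda\sum_jV\Big(\frac{R-r_j}{\varepsilon}\Big).$$

Put $x=R/\varepsilon$, $y_j=(r_j-a_j)/\varepsilon$, $b_j=a_j/\varepsilon$, $s=t/\varepsilon$ and $g=\lambda/\varepsilon$. After removing the zero-point energy, the Schrödinger equation becomes $i\partial_s\Psi=H\Psi$, where

$$H=H_0+g\sum_jV(x-b_j-y_j),\qquad H_0=-\frac\varepsilon2\Delta_x+\mathcal N,\qquad \mathcal N=\sum_jn_j .$$

Here $n=\frac12(-\Delta_y+|y|^2-3)$. Its ground state is $\phi_0$, and $\Pi_m$ is the projection onto $n=m$.

Write $r=|x|$, $\omega=x/r$ and $e_j=a_j/|a_j|$. The initial state $\Psi_0$ is that of [RT]. All atoms are in $\phi_0$, and the particle is in the spherical wave of speed $v>0$,

$$\psi_0(x)=c_\varepsilon\, e^{-r^2/2}\,\frac{\sin(vr/\varepsilon)}{r},\qquad c_\varepsilon=\pi^{-3/4}(1-e^{-v^2/\varepsilon^2})^{-1/2}.$$

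Set $\Psi(s)=e^{-isH}\Psi_0$ and $\Psi^0(s)=e^{-isH_0}\Psi_0$. We also use

$$p=-i\nabla_x,\qquad D=p-v\omega/\varepsilon,\qquad z=r-vs .$$

**Assumptions.** Fix $g_0\ge 1$ and $0<a_-<a_+$. Throughout, $\varepsilon$ is sufficiently small, $V\in C^4$ is real, and

$$|\partial^\alpha V(\xi)|\le C\langle\xi\rangle^{-4}\ \ (|\alpha|\le4),\qquad \varepsilon^2\le\lambda\le g_0\varepsilon,\qquad a_-\le|a_j|\le a_+ .$$

The hypothesis $\widetilde V\in W^{4,1}_4$ of [RT] implies this condition on $V$. Indeed, it makes $\xi^\beta\partial^\alpha V$ the Fourier transform of an integrable function for $|\alpha|,|\beta|\le4$.

### 1.2 Previous results

The problem of deriving straight tracks from a spherical wave goes back to Mott [M]. The result we improve is the following.

**Theorem (Recchia–Teta [RT]).** *Let $\lambda=\varepsilon^2$ and $\widetilde V\in W^{4,1}_4$. Fix $N$ atoms with distinct radii, no two on the same ray from the origin. For each $t>\max|a_j|/v$,*

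$$\Big\|\Psi(s)-e^{-isH_0}\Big(\Psi_0+\varepsilon^2\sum_jP_j^\varepsilon\Big)\Big\|\le C(t)\,\varepsilon^3. \tag{1.1}$$

Here $P_j^\varepsilon$ is the explicit wave packet derived in [RT, §5]. It depends only on $a_j$ and leaves the other atoms in their ground states. In this regime the probability of any excitation is $O(\varepsilon^4)$, and multiple excitations lie within the error.

The other closest results are these.

- Dell'Antonio, Figari and Teta [DFT] prove Mott's alignment for two ionizable atoms in second-order perturbation theory. Their Remark 3.1 raises the questions of higher orders and uniformity in time.
- Finco and Teta [FT] give a complete expansion for one oscillator in dimension one.
- The papers [BBFF, BFF] obtain tracks in models where instantaneous position measurements are postulated.
- The kinetic limits [EY, EE] and the recent study [LSG] concern scatterers without internal states, which record no track.

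I know of no earlier rigorous derivation of the law of a many-atom track from the Schrödinger equation.

### 1.3 New results

We first define the effect of a classical straight passage on one atom. Fix a smooth $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $1\le L\le\infty$, let $V_L(\xi)$ be multiplication by $\theta(|\xi|/L)V(\xi-y)$. Let $u^L_{\xi,e}(\tau,\tau')$ be the propagator of

$$i\partial_\tau u=w(\tau)u,\qquad w(\tau)=g\,e^{i\tau n}V_L(\xi+v\tau e)e^{-i\tau n}\qquad(e\in S^2).$$

We write $|\cdot|$ for norms in the oscillator variables and $\|\cdot\|$ for the full norm. With $S^L(\beta,e)=u^L_{\beta,e}(\infty,-\infty)$, the normalized excitation cross sections are

$$\sigma_m(e)=g^{-2}\int_{e^\perp}|\Pi_mS^\infty(\beta,e)\phi_0|^2\,d\beta\qquad(m\ge1).$$

For an atom at $b$ and $L\le a_-/(8\varepsilon)$, put $u_x=u^L_{x-b,\omega}$ and

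$$Z_b^-(x)=u_x(0,-r/v),\qquad Z_b^+(x)=u_x(0,\infty),\qquad M_b(x)=u_x(\infty,-r/v).$$

Thus $M_b(x)$ describes a passage along the whole ray through $x$, and $Z_b^+M_b=Z_b^-$.

**Theorem 1 (finitely many atoms).** *Fix $N$ and $\delta>0$, and let $|a_1|\le\dots\le|a_N|$. Take $L=a_-/(8\varepsilon)$ and $s_j=|b_j|/v$. Let*

$$K_j(x)=1+\big(1-\theta(2\varepsilon r/a_-)\big)\big(M_{b_j}(x)-1\big)$$

*act on atom $j$, and put*

$$\Phi(s)=e^{-i(s-s_N)H_0}K_N\cdots K_2\,e^{-i(s_2-s_1)H_0}K_1\,e^{-is_1H_0}\Psi_0 .$$

*Then for all $t\ge|a_N|/v+\delta$,*

$$\|\Psi(s)-\Phi(s)\|\le C\lambda^{3/2}. \tag{1.2}$$

*Moreover $\Phi=\Psi^0+\sum_j\Phi_j$, where the $\Phi_j$ are semiclassical packets:*

$$\|\Phi_j\|+\|(p-ve_j/\varepsilon)\Phi_j\|+\langle t\rangle^{-1}\|(x-vse_j)\Phi_j\|\le C\lambda. \tag{1.3}$$

*The constant $C$ is independent of $\varepsilon$, $\lambda$, $t$ and the positions.*

**Corollary.** *Estimate (1.1) holds without either geometric restriction, with one constant for all $t\ge\max|a_j|/v+\delta$.*

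Our main result concerns about $\lambda^{-2}$ atoms or more. For a given configuration, let $\operatorname{Prob}$ and $\langle\cdot\rangle_\Psi$ denote Born probability and expectation for the commuting observables $x,n_1,n_2,\dots$ in the exact state $\Psi(t/\varepsilon)$. Let $\mathbb E$ denote the average over configurations.

**Theorem 2 (tracks in a gas).** *Fix $t>a_+/v$ and a Lipschitz function $\rho\ge0$ supported in $\{a_-\le|a|\le a_+\}$. Let the $a_j$ form a Poisson process of intensity $\Lambda\lambda^{-2}\rho(a)\,da$, where $1\le\Lambda\le\varepsilon^{-1/6}$. Put $\eta=\Lambda^{3/2}\varepsilon^{1/4}$. The following hold with $C$ independent of $\varepsilon,\lambda,\Lambda$.*

*(a) **Wave function.** The explicit unit vector $\Phi$ of §4.1 satisfies, at $s=t/\varepsilon$,*

$$\mathbb E\|\Psi-\Phi\|\le C\eta,\qquad \mathbb E\|D\Phi\|^2+\mathbb E\|z\Phi\|^2\le C\Lambda^2 .$$

*(b) **Straightness.** For every $A>0$,*

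$$\mathbb E\operatorname{Prob}\{\exists j:\ n_j\ge1,\ |e_j-\omega|>A\varepsilon\}\le C(\Lambda^2A^{-2}+\eta).$$

*(c) **Poisson law.** Fix a Lipschitz function $F:S^2\to\mathbb R$. Fix also $f(a,m)\in[0,1]$, Lipschitz in $a$ uniformly in $m$, with $f(a,0)=1$. Then*

$$\mathbb E\,\Big|\Big\langle F(\omega)\prod_jf(a_j,n_j)\Big\rangle_\Psi-\int_{S^2}F(\omega)\,e^{-J(\omega)}\frac{d\omega}{4\pi}\Big|\le C\eta,$$

*where*

$$J(\omega)=\Lambda\sum_{m\ge1}\sigma_m(\omega)\int_0^\infty\rho(a\omega)\big(1-f(a\omega,m)\big)\,da .$$

The integral in (c) is the generating functional of the following experiment. Choose $\omega$ uniformly. Then place excitations of level $m$ on the ray $\mathbb R_+\omega$ as independent Poisson processes of linear density $\Lambda\sigma_m\rho$. Since the absolute value is inside $\mathbb E$, this is the approximate Born law for a typical fixed gas.

Theorem 2 includes the coupling $\lambda=\varepsilon^2$ of [RT], with about $\Lambda\varepsilon^{-4}$ atoms. It also includes the dilute, strongly coupled gas $\lambda\asymp\varepsilon$, with about $\Lambda\varepsilon^{-2}$ atoms. The error tends to zero whenever $\Lambda=o(\varepsilon^{-1/6})$, so the track may contain a diverging number of excitations. We do not claim that the exponents are optimal.

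**Method.** Straight-line propagation through each scatterer is Glauber's approximation [G]. Alternating thin layers with free flight is the multislice idea of Cowley and Moodie [CM]. To justify these approximations we use an exact identity whose remainder involves only $\Phi$ and $D\Phi$. The Morawetz inequality [LS] then controls $D\Phi$ for all directions at once.

## 2. Preliminary estimates

The symbol $\lesssim$ hides constants with the uniformity stated in the theorems. Inner products are antilinear in the first argument. We identify a state of some of the atoms with its product with the ground states of the others.

### 2.1 One atom

Put $|\phi|_k=|(1+n)^k\phi|$. This norm is equivalent to $\sum_{|\alpha|+|\beta|\le2k}|y^\alpha\partial^\beta\phi|$. The Leibniz rule and $\langle\xi-y\rangle^{-1}\lesssim\langle\xi\rangle^{-1}\langle y\rangle$ give

$$|\partial_\xi^\alpha V_L(\xi)\phi|_k\lesssim\langle\xi\rangle^{-2l}|\phi|_{k+l}\qquad(|\alpha|+2k\le4,\ \ l=0,1,2). \tag{2.1}$$

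**Lemma 1.** *For $k=0,1,2$, we have $|u^L_{\xi,e}(\tau,\tau')\phi|_k\lesssim|\phi|_k$, uniformly in $L,\xi,e,\tau,\tau'$.*

*Proof.* By (2.1) and the Dyson series, $u$ preserves the domain of $n^2$. Put $h(\tau)=n+gV_L(\xi+v\tau e)+c$. For a large constant $c$ we have $|h^k\phi|\asymp|\phi|_k$.

The vector $\phi(\tau)=e^{-i\tau(n+c)}u(\tau,\tau')\phi$ solves $i\partial_\tau\phi=h\phi$. For two such solutions in the domain of $n^2$,

$$\partial_\tau\langle\tilde\phi,h^k\phi\rangle=\langle\tilde\phi,(\partial_\tau h^k)\phi\rangle .$$

By (2.1) with $l=1$, we have $|(\partial_\tau h^k)\phi|\lesssim\langle\xi+v\tau e\rangle^{-2}|\phi|_k$. The coefficient has uniformly bounded integral over $\tau$. Integrate, take the supremum over normalized $\tilde\phi$, and apply Gronwall's inequality. ∎

For $X=Z_b^-,Z_b^+,M_b$, let $d_X$ be $1$ plus the distance from $b$ to the corresponding part of the ray $\mathbb R_+\omega$: the part before $x$, the part after $x$, or the whole ray. Write $d=d_{M_b}$ and $e=b/|b|$. Then

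$$d_X\ge d\gtrsim1+\frac{|\omega-e|}\varepsilon,\qquad \int_{S^2}\Big(A+\frac{|\omega-e|}{\varepsilon}\Big)^{-q}d\omega\lesssim\varepsilon^2A^{2-q}\quad(A\ge1,\ q>2). \tag{2.2}$$

**Lemma 2.** *We have*

$$iv\,\partial_rZ_b^\pm=[n,Z_b^\pm]+gV_L(x-b)Z_b^\pm. \tag{2.3}$$

*For $r\ge a_-/(4\varepsilon)$ and $|\alpha|\le2$,*

$$|\partial_x^\alpha(X-1)\phi_0|_{2-|\alpha|}\lesssim g\,d_X^{-3}, \tag{2.4}$$

$$|(X-1)\phi|\lesssim g\,d_X^{-3}|\phi|_2,\qquad |\partial_x^\alpha X\phi|\lesssim g\,d_X^{-1}|\phi|_{|\alpha|}\quad(\alpha\ne0). \tag{2.5}$$

*Moreover, if $\vartheta_b(x)=\int_{-r/v}^0\langle\phi_0,w(\tau)\phi_0\rangle\, d\tau$, then*

$$\big|\partial_x^\alpha\big(\langle\phi_0,(Z_b^--1)\phi_0\rangle+i\vartheta_b\big)\big|\lesssim g^2d^{-6}. \tag{2.6}$$

*Proof.* The generator $w$ vanishes near $\tau=-r/v$, so this endpoint contributes nothing to derivatives. Differentiating

$$u_{(r+v\tau_0)\omega}(\tau,\tau')=e^{-i\tau_0n}\,u_{r\omega}(\tau+\tau_0,\tau'+\tau_0)\,e^{i\tau_0n}$$

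at $\tau_0=0$ gives (2.3).

For $r\gtrsim1/\varepsilon$ it suffices to estimate derivatives along the fields $\Omega\in\{\partial_r,\ \varepsilon(x\times\nabla)_i\}$. On $w(\tau)$, such a field acts as the same field applied to $V_L(\cdot-b)$ at the point $(r+v\tau)\omega$. On the support this point has modulus $\asymp1/\varepsilon$, so the coefficients of $\Omega$ and their derivatives are bounded. Hence $\Omega^\alpha w$ obeys (2.1), with a factor $g$ and with $\xi=(r+v\tau)\omega-b$.

On any subinterval of the time interval defining $X$, we have $\int\langle\xi\rangle^{-q}d\tau\lesssim d_X^{1-q}$ for $q=2,4$. The formula

$$\Omega u(\tau,\tau')=-i\int_{\tau'}^\tau u(\tau,\tau_1)\,(\Omega w)(\tau_1)\,u(\tau_1,\tau')\,d\tau_1$$

and Lemma 1 therefore give $|\Omega u\,\phi|_k\lesssim gd_X^{-1}|\phi|_{k+1}$ for $k=0,1$. Differentiating again and using this bound gives $|\Omega'\Omega u\,\phi|\lesssim gd_X^{-1}|\phi|_2$. This proves the second part of (2.5).

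Next use

$$u(\tau,\tau')-1=-i\int_{\tau'}^\tau u(\tau,\tau_1)w(\tau_1)\,d\tau_1 .$$

It gives the first part of (2.5). Apply it to $\phi_0$ and differentiate. Since $|\Omega^\beta w\,\phi_0|_{2-|\beta|}\lesssim g\langle\xi\rangle^{-4}$, we obtain (2.4), and the same bound for the propagator on every subinterval.

Finally, the expression differentiated in (2.6) equals

$$-i\int_{-r/v}^0\big\langle w(\tau)\phi_0,\,(u(\tau,-r/v)-1)\phi_0\big\rangle\, d\tau ,$$

so the last two bounds give (2.6). ∎

Since $Z_b^-=1$ and $\vartheta_b=0$ for $r\le|b|-L$, the estimates for $Z_b^-$ hold for all $x$.

**Lemma 3.** *We have $\sum_m\sigma_m(e)\lesssim1$ and $\sum_m|\sigma_m(e)-\sigma_m(e')|\lesssim|e-e'|$. Replacing $S^\infty$ by $S^L$ changes $(\sigma_m)$ by $O(L^{-3})$ in $\ell^1$. With the unitary Fourier transform,*

$$\sigma_m(e)=\frac{2\pi}{v^2}\int_{q\cdot e=-m/v}|\widetilde V(q)|^2\,e^{-|q|^2/2}\frac{(|q|^2/2)^m}{m!}\,d^2q+O(g).$$

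In particular, $\sigma_1$ is bounded below for Gaussian $V$ and small $g$.

*Proof.* Lemma 1, (2.1) and Duhamel's formula show that $S^\infty\phi_0$ exists and that, for $\beta\perp e$,

$$|(S^L-1)\phi_0|\lesssim g\langle\beta\rangle^{-3},\qquad |(S^L-S^\infty)\phi_0|\lesssim gL^{-3}.$$

Rotating $(\beta,e)$ by an angle $\alpha$ changes $w\phi$ by $O(g\alpha\langle\beta+v\tau e\rangle^{-3}|\phi|_2)$. It therefore changes $S^\infty\phi_0$ by $O(g\alpha)$. The first three claims now follow from

$$\sum_{m\ge1}\big||\Pi_m\phi|^2-|\Pi_m\phi'|^2\big|\le\big(|\phi-\phi_0|+|\phi'-\phi_0|\big)|\phi-\phi'| .$$

A second Duhamel step gives $S^\infty\phi_0=\phi_0-i\int w\phi_0\,d\tau+O(g^2\langle\beta\rangle^{-6})$. The last claim follows from Plancherel's theorem in $\beta$ and the identity $|\Pi_me^{-iq\cdot y}\phi_0|^2=e^{-|q|^2/2}(|q|^2/2)^m/m!$. ∎

### 2.2 Outgoing waves

The function $r\psi_s$ solves the free equation on the line. With $\gamma_t(z)=(1+it)^{-1/2}e^{-z^2/(2+2it)}$, the freely evolved wave is therefore

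$$\psi_s(x)=\frac{c_\varepsilon e^{-iv^2s/2\varepsilon}}{2ir}\Big(e^{ivr/\varepsilon}\gamma_t(r-vs)-e^{-ivr/\varepsilon}\gamma_t(r+vs)\Big). \tag{2.7}$$

For bounded $t$ and $vs\ge\varepsilon^{-1/2}$, this gives

$$|\psi_s|+|D\psi_s|\lesssim r^{-1}e^{-cz^2}. \tag{2.8}$$

For $r\le1$, use that the bracket in (2.7) is odd in $r$ and has exponentially small derivatives.

**Lemma 4.** *Let $U(x)$ be real, bounded and Lipschitz. Let $\Phi$ solve $i\partial_s\Phi=(H_0+U)\Phi$ in the domain of $H_0$.*

*(i) For $s\ge s'$,*

$$\|D\Phi(s)\|\le\|D\Phi(s')\|+(s-s')\|\nabla U\|_\infty\|\Phi\|.$$

*(ii) Let $G(s,x)$ be real and Lipschitz, with $(\partial_s+v\partial_r)G=0$. It may also depend on the numbers $n_j$. Then*

$$|\partial_s\langle\Phi,G\Phi\rangle|\le\varepsilon\|\nabla G\|_\infty\|\Phi\|\|D\Phi\|,\qquad \big|\partial_s\|G\Phi\|\big|\le\varepsilon\|\nabla G\|_\infty\|D\Phi\| .$$

*(iii) If operator-valued functions $Y(s,x)$ and $W(x)$ satisfy $i(\partial_s+v\partial_r)Y=[\mathcal N,Y]+WY$, then*

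$$(H_0+U+W-i\partial_s)(Y\Phi)=-i\varepsilon\nabla Y\cdot D\Phi-\tfrac\varepsilon2(\Delta Y)\Phi. \tag{2.9}$$

*Proof.* (i) First let $U=0$. In

$$\|D\Phi\|^2=\|p\Phi\|^2+(v/\varepsilon)^2\|\Phi\|^2-2(v/\varepsilon)\operatorname{Re}\langle\omega\Phi,p\Phi\rangle,$$

the first two terms are conserved. The quantity $\operatorname{Re}\langle\omega\Phi,p\Phi\rangle$ is nondecreasing; this is the Morawetz inequality. Indeed, $a=(r^2+\delta^2)^{1/2}$ is convex and $\Delta^2a=-15\delta^4a^{-7}\le0$, so

$$\partial_s\operatorname{Re}\langle(\nabla a)\Phi,p\Phi\rangle=\varepsilon\int\Big(\sum_{i,j}\partial_i\partial_ja\,\langle\partial_i\Phi,\partial_j\Phi\rangle-\tfrac14\Delta^2a\,|\Phi|^2\Big)dx\ge0 .$$

Let $\delta\to0$. For general $U$, use $\|De^{-i\tau U}\Phi\|\le\|D\Phi\|+\tau\|\nabla U\|_\infty\|\Phi\|$, Trotter's formula and weak lower semicontinuity.

(ii) The $n_j$ are conserved, and the continuity equation gives $\partial_s\langle\Phi,G\Phi\rangle=\varepsilon\operatorname{Re}\langle\Phi,\nabla G\cdot D\Phi\rangle$. Apply this to $G$ and to $G^2$, truncating $G$ if it is unbounded.

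(iii) Expand the left side and substitute $\nabla\Phi=iD\Phi+i(v/\varepsilon)\omega\Phi$. ∎

Each approximate solution $\widetilde\Psi$ below is continuous, piecewise $C^1$, and takes values in the domain of $H_0$. Duhamel's formula then gives

$$\|\Psi(s)-\widetilde\Psi(s)\|\le\|\Psi(s_*)-\widetilde\Psi(s_*)\|+\int_{s_*}^s\|(H-i\partial_{s'})\widetilde\Psi\|\,ds'. \tag{2.10}$$

## 3. Proof of Theorem 1

**Step 1: the packets.** For all $s\ge0$, let $\Phi(s)$ be the free evolution interrupted by the kicks $K_j$ at the times $s_j$. Let $\Phi_j$ vanish before $s_j$, equal $(K_j-1)\Psi^0(s_j)$ at $s_j$, and then undergo free evolution and the later kicks. Thus $\Phi=\Psi^0+\Phi'$, where $\Phi'=\sum_j\Phi_j$.

With $\mathcal A=1+\mathcal N$, consider

$$\|\mathcal A^2\Phi_j\|+\|\mathcal A(p-ve_j/\varepsilon)\Phi_j\|+\|\mathcal A(x-vse_j)\Phi_j\|. \tag{3.1}$$

At $s=s_j$ we have $|x-b_j|\lesssim|z|+d$ and $|\omega-e_j|/\varepsilon\lesssim d$. By (2.4) and (2.8), the three functions in (3.1) are pointwise $O(gd^{-2}r^{-1}e^{-cz^2})$. By (2.2), the sum (3.1) is then $O(g\varepsilon)=O(\lambda)$.

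A later kick $K_i$ finds atom $i$ in its ground state, and $|K_i\phi_0|_2+|\nabla K_i\phi_0|_1\lesssim1$. It therefore multiplies (3.1) by at most a constant. The free flow conserves $\mathcal A$, $p$ and $x-\varepsilon sp$. This proves (1.3).

Put $T=8a_+/v+\delta$. Since $|z|\le|x-vse_j|$ and $|\omega-e_j|\le2|x-vse_j|/(vs)$, we also obtain

$$\|\mathcal A^2\Phi'\|+\|\mathcal AD\Phi'\|+\|z\Phi'\|\lesssim\lambda\qquad(t\le T). \tag{3.2}$$

**Step 2: times $t\le T$.** Put

$$\ell=\min(a_-/8,\ v\delta/2)\,\lambda^{-1/2},\qquad \chi=\theta(|z|/\ell),\qquad s_*=\frac{3a_-}{4v\varepsilon},$$

$$\widetilde\Psi=\chi Z\Phi,\qquad Z=\bigotimes_{s_j\le s}Z^+_{b_j}\otimes\bigotimes_{s_j>s}Z^-_{b_j}.$$

Note that $\varepsilon^{-1/2}\lesssim\ell\le L$. For $s\ge s_*$ we have $K_j=M_{b_j}$ on $\operatorname{supp}\chi$. Since $Z^+M=Z^-$, the function $\widetilde\Psi$ is continuous at the kicks.

For $s\le s_*$, formula (2.7) shows that $\psi_s$ has norm $O(\varepsilon^\infty)$ in $\{r\ge7a_-/(8\varepsilon)\}$. By (2.1), $\|\Psi(s_*)-\Psi^0(s_*)\|\lesssim g\varepsilon^3$. At time $s_*$ we have $Z=1$ on $\operatorname{supp}\chi$. The initial error in (2.10) is thus $O(g\varepsilon^3)$.

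By (2.3), identity (2.9) applies with $Y=\chi Z$, $U=0$ and $W=g\sum_jV_L(x-b_j)$. Let $d_j$ be the value of $d_X$ for the $j$-th factor of $Z$. Then

$$d_j\ge1+(v|s-s_j|-|z|)_+. \tag{3.3}$$

The residual has four parts, each integrated over a time $O(1/\varepsilon)$.

1. *The discarded potential $V_\infty-V_L$.* By (2.1) and Lemma 1, this term has norm $O(g\varepsilon^4)$. It contributes $O(g\varepsilon^3)$.

2. *Terms with a derivative on $\chi$.* They are supported in $\ell/2\le|z|\le\ell$, where they are $O(\varepsilon\ell^{-1}(|D\Phi|+|\mathcal A\Phi|))$. By (2.8) and (3.2), they contribute $O(\lambda/\ell)$.

3. *Terms with all derivatives on $Z$, acting on $\Phi'$.* By (2.5), they are bounded by $C\varepsilon g\chi\sum_jd_j^{-1}(|\mathcal AD\Phi'|+|\mathcal A^2\Phi'|)$. By (3.2) and (3.3), they contribute $O(\lambda^2(\ell+|\log\varepsilon|))$.

4. *The same terms acting on $\Psi^0$.* By (2.4) and (2.8), they are bounded by $C\varepsilon g\sum_jd_j^{-3}r^{-1}e^{-cz^2}$. We have $d_j\langle z\rangle\gtrsim\langle s-s_j\rangle+|\omega-e_j|/\varepsilon$. By (2.2), their norm is $O(g\varepsilon^2\sum_j\langle s-s_j\rangle^{-2})$. They contribute $O(\lambda\varepsilon)$.

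All four contributions are $O(\lambda^{3/2})$.

By (2.8) and (3.2), $\|(1-\chi)\Phi\|\lesssim\lambda/\ell$. For $t\ge|a_N|/v+\delta$ we have $d_j\gtrsim1/\varepsilon$ on $\operatorname{supp}\chi$, so (2.5) gives $\|\chi(Z-1)\Phi\|\lesssim g\varepsilon^3$. This proves (1.2) for $t\le T$.

**Step 3: times $t\ge T$.** At time $S=T/\varepsilon$, replace $\Phi_j$ by

$$\Phi_j^\sharp=\theta\Big(\frac{4|\varepsilon p-ve_j|}{v}\Big)\,\theta\Big(\frac{4|x-vSe_j|}{vS}\Big)\,\Phi_j(S).$$

By (1.3), this costs $O(\varepsilon\lambda)$. The free particle propagator composed with the first cutoff has kernel

$$(2\pi\varepsilon)^{-3}\int e^{i[q\cdot(x-x')-(s-S)|q|^2/2]/\varepsilon}\,\theta(4|q-ve_j|/v)\,dq .$$

For $|x|\le vs/4$ and $|x'-vSe_j|\le vS/4$, the $q$-gradient of the bracket has length at least $vs/2$. Integration by parts bounds the kernel there by $C_k(\varepsilon/s)^k$ for every $k$. For $|x|\ge vs/4$ we have $|x-b_i|\ge vs/8$, and (2.1) applies. Hence

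$$\|(H-H_0)e^{-i(s-S)H_0}\Phi_j^\sharp\|\lesssim gs^{-4}.$$

The same spatial splitting, formula (2.7) and the dispersive bound $\|\psi_s\|_\infty\lesssim t^{-3/2}$ give

$$\|(H-H_0)\Psi^0(s)\|\lesssim g\min\big(t^{-3/2},\ s^{-4}+e^{-c/\varepsilon^2}\big).$$

Both bounds have integral $O(g\varepsilon^3)$ over $[S,\infty)$. Now (2.10) completes the proof. ∎

**Proof of the Corollary.** Let $\lambda=\varepsilon^2$. Since $|(K_i-1)\phi_0|\lesssim g$, omitting the later kicks changes $\Phi_j$ by $O(g\lambda)=O(\varepsilon^3)$. What remains is $e^{-i(s-s_j)H_0}(K_j-1)\Psi^0(s_j)$, the packet of Theorem 1 for atom $j$ alone.

For one atom the geometric restrictions of [RT] are vacuous. Comparing (1.1) and (1.2) at one fixed time shows that this packet equals $\varepsilon^2e^{-isH_0}P_j^\varepsilon+O(\varepsilon^3)$. Both packets evolve freely, so the same bound holds at all times. ∎

## 4. Proof of Theorem 2

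In this section take

$$L=\ell=\varepsilon^{-1/2},\qquad \chi=\theta(|z|/\ell),\qquad s_*=2\ell/v,\qquad \kappa=\Lambda\varepsilon\ell\le1 .$$

Times range over $s\le t/\varepsilon$. The points $b_j$ have intensity $\nu(b)=\Lambda\varepsilon g^{-2}\rho(\varepsilon b)$. Define the mean field

$$U(x)=g\int\nu(b)\,\langle\phi_0,V_\infty(x-b)\phi_0\rangle\,db .$$

Since $V\in L^1$, $\rho$ is Lipschitz and $g\ge\varepsilon$,

$$\|\nabla U\|_\infty\lesssim\Lambda\varepsilon^2/g\le\Lambda\varepsilon. \tag{4.1}$$

### 4.1 The approximate state

Consider the layers $B_k=\{k\ell\le|b|<(k+1)\ell\}$ that meet $\operatorname{supp}\nu$. There are $O(\Lambda/\kappa)$ of them. By (2.2), for every direction $\omega$,

$$g^2\int_{B_k}\nu(b)\,d^{-4}\,db\lesssim\kappa. \tag{4.2}$$

For a union $B$ of layers, define the unit vector

$$Y_B(x)=\exp\Big(i\int_B\nu(b)\vartheta_b(x)\,db\Big)\bigotimes_{b_j\in B}Z^-_{b_j}(x)\phi_0 .$$

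**Definition.** Set $\Phi(s_*)=\Psi^0(s_*)$. Let $\Phi$ evolve under $H_0+U$, except that at each time $s_k=(k+3)\ell/v$ it jumps:

$$\Phi(x)\longmapsto Y_{B_k}(x)\otimes\Phi(x).$$

The jumps preserve $|\Phi(x)|$. The state $\Phi(s)$ depends only on the layers with $s_k\le s$, so it is independent of the other layers.

**Lemma 5.** *If $B$ consists of at most five layers, then uniformly in $x$,*

$$|\mathbb E\langle Y_B,\nabla Y_B\rangle|+\mathbb E|\nabla Y_B|^2+\mathbb E|\Delta Y_B|^2\lesssim\kappa .$$

*With $\mathcal B_B=\sum_{b_j\in B}n_j^2$, also $\mathbb E\langle Y_B,\mathcal B_BY_B\rangle+\mathbb E|\mathcal B_BY_B|^2\lesssim\kappa$.*

*Proof.* Put $\zeta_b=(Z_b^--1)\phi_0$ and $\varrho_b=\langle\phi_0,\zeta_b\rangle+i\vartheta_b$. The Poisson formula $\mathbb E\prod_jh(b_j)=\exp\int\nu(h-1)$ gives $\mathbb E\langle Y_B(x),Y_B(x')\rangle=e^{\Gamma(x,x')}$, where

$$\Gamma(x,x')=\int_B\nu(b)\Big(\overline{\varrho_b(x)}+\varrho_b(x')+\langle\zeta_b(x),\zeta_b(x')\rangle\Big)db .$$

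The phase in $Y_B$ has cancelled all terms of first order in $g$. By (2.4), (2.6) and (4.2), $\partial_x^\alpha\partial_{x'}^\beta\Gamma=O(\kappa)$ for $|\alpha|,|\beta|\le2$. Since $e^{\Gamma(x,x)}=1$, differentiating at $x=x'$ proves the first claim. Differentiation under $\mathbb E$ is allowed because the derivatives are bounded by polynomials in the number of atoms.

Next, $n\phi_0=0$ and $|\zeta_b|_2\lesssim gd^{-3}$. Hence the first and second moments of $n^2$ in the state $Z_b^-\phi_0$ are both $O(g^2d^{-6})$. As $Y_B$ is a product state, the Poisson moment formulas and (4.2) bound the last two expectations by $C\kappa$ and $C(\kappa+\kappa^2)$. ∎

Let $Y(s,x)$ be the tensor product of the $Y_{B_k}(x)$ with $s_k>s$. Put $\mathcal B=1+\sum_jn_j^2$.

**Lemma 6.** *For $s_*\le s\le t/\varepsilon$,*

$$\mathbb E\|D\Phi\|^2+\mathbb E\|z\Phi\|^2+\mathbb E\|\mathcal BY\Phi\|^2\lesssim\Lambda^2 .$$

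*Proof.* Let $P=(1+\mathbb E\|D\Phi\|^2)^{1/2}$. By (2.8), $P(s_*)\lesssim1$. At a jump,

$$D(Y_{B_k}\otimes\Phi)=Y_{B_k}\otimes D\Phi-i\nabla Y_{B_k}\otimes\Phi .$$

Square this identity and use independence and Lemma 5. We get $P_{\rm new}^2\le P^2+C\kappa P+C\kappa$, so $P$ increases by $O(\kappa)$. All jumps together add $O(\Lambda)$. By Lemma 4(i) and (4.1), the evolution between jumps also adds $O(\Lambda)$ in total.

The bound on $z\Phi$ now follows from Lemma 4(ii) with $G=z$.

Finally, $\mathcal B$ is conserved between jumps. By the second part of Lemma 5, $(\mathbb E\|\mathcal B\Phi\|^2)^{1/2}$ obeys the same jump inequality as $P$. The vector $Y\Phi$ results from performing the remaining jumps immediately, so the bound applies to it as well. ∎

In particular,

$$\mathbb E\|\mathbf 1_{|z|\ge\ell/2}\,\Phi\|^2\lesssim\Lambda^2\varepsilon. \tag{4.3}$$

### 4.2 Proof of (a)

Set $\widetilde\Psi=\chi Y\Phi$. It is continuous at the jumps, because a jump only moves a factor from $Y$ to $\Phi$.

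Write $H=H_0+U+\sum_kW_k+\mathcal R$, where

$$W_k=g\sum_{b_j\in B_k}V_\ell(x-b_j)-g\int_{B_k}\nu(b)\langle\phi_0,V_\ell(x-b)\phi_0\rangle\,db,$$

$$\mathcal R=\sum_jR_{b_j}-\int\nu(b)\langle\phi_0,R_b\phi_0\rangle\,db,\qquad R_b=g(V_\infty-V_\ell)(x-b).$$

**Near field.** By (2.3), $iv\partial_rY_{B_k}=(\mathcal N+W_k)Y_{B_k}$. If $s_k\le s$, then $r\ge(k+2)\ell$ on $\operatorname{supp}\chi$, so $\chi W_k=0$. Hence (2.9) gives

$$(H-i\partial_s)\widetilde\Psi=-i\varepsilon\nabla(\chi Y)\cdot D\Phi-\tfrac\varepsilon2\Delta(\chi Y)\,\Phi+\chi\mathcal RY\Phi. \tag{4.4}$$

The vector $Y_{B_k}$ is the ground state for $r\le(k-1)\ell$. So at most five factors of $Y$ are nontrivial on $\operatorname{supp}\chi$. Also $|\nabla\chi|+|\Delta\chi|\lesssim1/\ell$. By independence and Lemmas 5 and 6, the first two terms of (4.4) have expected norm

$$O\big(\varepsilon(\ell^{-1}+\kappa^{1/2})\Lambda\big)=O(\varepsilon\eta).$$

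**Far field.** Put $c_b(x)=g(\ell+|x-b|)^{-4}$ and $\bar R_b=\langle\phi_0,R_b\phi_0\rangle$. By (2.1),

$$|R_b\phi|\lesssim c_b|\phi|_2,\qquad |\bar R_b|+|\nabla\bar R_b|\lesssim c_b .$$

Define the scalar random fields

$$X_1=\sum_j\bar R_{b_j}-\int\nu\bar R_b\,db,\qquad X_2=\Big(\sum_jc_{b_j}^2\Big)^{1/2}.$$

We claim that at each $x$,

$$|\mathcal R\phi|\lesssim(|X_1|+X_2)\,|\mathcal B\phi|. \tag{4.5}$$

Let $Q_j$ be the projection onto $n_j\ge1$. Then $\mathcal R=X_1+\mathcal C+\mathcal C^*+\sum_jT_j$, where

$$\mathcal C=\sum_jQ_jR_{b_j}(1-Q_j),\qquad T_j=Q_j(R_{b_j}-\bar R_{b_j})Q_j .$$

Let $\phi_I$ be the component of $\phi$ whose set of excited atoms is $I$. By Cauchy–Schwarz,

$$|(\mathcal C\phi)_I|^2\lesssim|I|\sum_{j\in I}c_{b_j}^2|\phi_{I\setminus\{j\}}|^2 .$$

Thus $\mathcal C$ maps the sector with $q$ excited atoms to the sector with $q+1$, with norm $O(X_2\sqrt{q+1})$. This bounds $\mathcal C$ and $\mathcal C^*$ as required.

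Next, $T_j^2\le CX_2^2n_j^4$ as quadratic forms. Operator monotonicity of the square root gives $(T_j^2)^{1/2}\le C^{1/2}X_2n_j^2$. Different $T_j$ act on different tensor factors, so $T_iT_j\le CX_2^2n_i^2n_j^2$ for all $i,j$. Summing over $i,j$ completes the proof of (4.5).

Now put $\varsigma^2=\Lambda\varepsilon\ell^{-5}=\Lambda\varepsilon^{7/2}$. We have $\int\nu c_b^2\,db\lesssim\varsigma^2$ and $\sup c_b\lesssim\varepsilon^2\le\varsigma$. Hence $\int\nu c_b^q\,db\lesssim\varsigma^q$ for $2\le q\le6$. The $q$-th cumulant of a Poisson sum $\sum_jh(b_j)$ is $\int\nu h^q$. Therefore, at each $x$,

$$\mathbb E\big(|X_1|^6+|\nabla X_1|^6+X_2^6\big)\lesssim\varsigma^6 .$$

Cover $\operatorname{supp}\chi$ by $O(\varepsilon^{-3})$ unit balls. On each ball use $W^{1,6}\subset L^\infty$ for $X_1$, and note that $X_2$ varies by a bounded factor. This gives

$$\Big(\mathbb E\sup_{\operatorname{supp}\chi}(|X_1|+X_2)^6\Big)^{1/6}\lesssim\varepsilon^{-1/2}\varsigma=\Lambda^{1/2}\varepsilon^{5/4}.$$

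By (4.5), Cauchy–Schwarz and Lemma 6, the last term of (4.4) has expected norm $O(\Lambda^{3/2}\varepsilon^{5/4})=O(\varepsilon\eta)$.

**Endpoints.** For $s\le s_*$, (2.1) and (2.7) give $\|V_\infty(x-b_j)\Psi^0\|\lesssim\varepsilon^4$. The expected number of atoms is $O(\Lambda\lambda^{-2})$, so

$$\mathbb E\|\Psi(s_*)-\Psi^0(s_*)\|\lesssim\ell g\varepsilon^4\Lambda\lambda^{-2}\le\kappa\le\eta .$$

Also $\widetilde\Psi(s_*)=\chi\Psi^0(s_*)$. At $s=t/\varepsilon$ all jumps have occurred, so $\widetilde\Psi=\chi\Phi$. Now (2.10) and (4.3) give $\mathbb E\|\Psi-\Phi\|\lesssim\eta$. Together with Lemma 6, this proves (a). ∎

For a bounded observable $O$, the expectations in $\Psi$ and $\Phi$ differ by at most $2\|O\|\|\Psi-\Phi\|$. It therefore suffices to prove (b) and (c) for $\Phi$.

### 4.3 Proof of (b)

Define

$$G=\chi\cdot\min\Big(1,\ \max_{j:\,n_j\ge1}\frac{|\omega-e_j|}{A\varepsilon}\Big),$$

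with $G=0$ when no atom is excited. Before the first jump, $G\Phi=0$. After it, $r\gtrsim1/\varepsilon$ on $\operatorname{supp}\chi$. Hence $|\nabla G|\lesssim A^{-1}+\ell^{-1}$, whatever the set of excited atoms.

Consider $P=(A^{-2}+\mathbb E\|G\Phi\|^2)^{1/2}$. By Lemmas 4(ii) and 6, its total increase between jumps is $O(\Lambda(A^{-1}+\ell^{-1}))$.

At jump $k$, given $x$, an atom $b_j\in B_k$ becomes excited with probability $O(g^2d^{-6})$. Its excitation increases $G^2$ by $O(d^2/A^2)$. By (4.2), $P^2$ increases by $O(\kappa/A^2)$, so $P$ increases by $O(\kappa/A)$.

Summing gives $\mathbb E\|G\Phi\|^2\lesssim\Lambda^2(A^{-2}+\varepsilon)$ at the final time. On the event in (b), either $G=1$ or $|z|\ge\ell/2$. With (4.3), this proves (b). ∎

### 4.4 Proof of (c)

**One layer.** At time $s_k$, on $\operatorname{supp}\chi$, we have $Z_b^-=M_b$ for all $b\in B_k$. There the expectation of $\prod_{b_j\in B_k}f(a_j,n_j)$ in the state $Y_{B_k}(x)$ equals

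$$q_k(\omega)=\prod_{b_j\in B_k}\big(1-\pi_{b_j}(\omega)\big),\qquad \pi_b(\omega)=\sum_{m\ge1}\big(1-f(\varepsilon b,m)\big)|\Pi_mM_b(x)\phi_0|^2 .$$

To evaluate $\pi_b$, write $b=b_\parallel\omega-\beta$ with $\beta\perp\omega$. Then $\pi_b=0$ unless $b_\parallel>0$ and $|\beta|\le\ell$. In that case a time shift gives $|\Pi_mM_b\phi_0|=|\Pi_mS^\ell(\beta,\omega)\phi_0|$. In particular, $\pi_b$ does not depend on $r$.

The Poisson formula gives $\mathbb Eq_k=e^{-I_k}$, where $I_k=\int_{B_k}\nu\pi_b\,db\lesssim\kappa$. Since $0\le q_k\le1$,

$$\operatorname{Var}q_k(\omega)\le\mathbb E(1-q_k(\omega))\lesssim\kappa. \tag{4.6}$$

Moreover, $q_k(\omega)$ and $q_k(\omega')$ are independent when $|\omega-\omega'|\ge C\varepsilon\ell$, because they then depend on atoms in disjoint regions.

Define $J_k$ as $J$, with the integral restricted to $k\varepsilon\ell\le a<(k+1)\varepsilon\ell$. We pass from $I_k$ to $J_k$ in three steps.

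1. Replace the condition $b\in B_k$ by $k\ell\le b_\parallel<(k+1)\ell$. This changes the range of $b_\parallel$ by a set of length $O(\varepsilon|\beta|^2)=O(1)$.
2. Replace $\varepsilon b$ by $\varepsilon b_\parallel\omega$ in $\rho(1-f)$. This changes its $b_\parallel$-integral by $O(\ell\varepsilon|\beta|)=O(1)$.
3. Replace $S^\ell$ by $S^\infty$, using Lemma 3.

Since $\nu g^2\lesssim\Lambda\varepsilon$ and the cross sections are summable,

$$|I_k-J_k|\lesssim\Lambda\varepsilon. \tag{4.7}$$

**Telescoping.** Put $G_k=F\exp(-\sum_{k'\ge k}J_{k'})$. These functions are uniformly bounded. By Lemma 3, their Lipschitz constants are $O(\Lambda)$. Define

$$\Xi(s)=\Big\langle\Phi,\ \chi\,G_k(\omega)\prod_jf(a_j,n_j)\,\Phi\Big\rangle,$$

where $k$ is the next layer to jump; after the last jump use $F$ in place of $G_k$.

Since $\psi_{s_*}$ is radial,

$$\Xi(s_*)=\int_{S^2}Fe^{-J}\frac{d\omega}{4\pi}+O(\varepsilon^\infty).$$

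By (4.3), the factor $\chi$ can be removed from $\Xi(t/\varepsilon)$ at expected cost $O(\eta)$. It remains to show that $\mathbb E|\Xi(t/\varepsilon)-\Xi(s_*)|\lesssim\eta$.

On $\operatorname{supp}\chi$ we have $r\ge vs/2\ge\ell$, so $|\nabla(\chi G_k)|\lesssim\Lambda/\ell$. By Lemmas 4(ii) and 6, the total change of $\Xi$ between jumps has expected size $O(\Lambda^2/\ell)=O(\eta)$.

Just before jump $k$, let $\mu_k$ be the angular marginal of the measure

$$\chi\,\Big\langle\Phi(x),\prod_jf(a_j,n_j)\,\Phi(x)\Big\rangle\,dx .$$

It has mass at most $1$ and depends only on earlier layers. The jump of $\Xi$ is

$$\int G_{k+1}\,(e^{-I_k}-e^{-J_k})\,d\mu_k+\delta_k,\qquad \delta_k=\int G_{k+1}\,(q_k-\mathbb Eq_k)\,d\mu_k .$$

By (4.7), the first terms sum to $O(\Lambda\varepsilon^{1/2})$.

**Fluctuations.** The $\delta_k$ are martingale differences. By (4.6) and independence at separated directions,

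$$\mathbb E\delta_k^2\lesssim\kappa\;\mathbb E\sup_{\omega_0}\mu_k\{|\omega-\omega_0|\le\varepsilon^{1/4}\}. \tag{4.8}$$

Majorize the indicator of this cap by a function $F_0\in[0,1]$ supported in the cap of twice the radius, with Lipschitz constant $O(\varepsilon^{-1/4})$. The jumps do not change $\langle\Phi,\chi F_0\Phi\rangle$, and its initial value is $O(\varepsilon^{1/2})$. Lemma 4(ii) gives

$$\langle\Phi,\chi F_0\Phi\rangle\lesssim\varepsilon^{1/2}+\varepsilon\int_{s_*}^{t/\varepsilon}\Big(\frac1\ell+\frac{\varepsilon^{-1/4}}{s}\Big)\|D\Phi(s)\|\,ds .$$

The right side does not depend on $\omega_0$. By Lemma 6, its expectation is $O(\Lambda\varepsilon^{1/2})$.

Summing (4.8) over the $O(\Lambda/\kappa)$ layers gives

$$\mathbb E\Big(\sum_k\delta_k\Big)^2\lesssim\Lambda^2\varepsilon^{1/2}\le\eta^2 .$$

This proves (c) and completes the proof of Theorem 2. ∎
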